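\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Fk}{\mathcal F_k}
\newcommand{\dd}{\,\mathrm d}

\title{A Logvinenko--Sereda Theorem for the Dunkl Transform with Absolute Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be a root system in $\R^d$, let $k\ge0$ be a multiplicity function, and let $\Fk$ be the Dunkl transform. Zhao, Wei, and Duan proved a spectral inequality on thick sets for functions with Dunkl spectrum in $\overline{B(0,N)}$. Its constant is $e^{C(1+N)}$, where $C$ depends on the set and on $d$, $R$, and $k$.

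We remove the dependence on $d$, $R$, and $k$. If the set has Lebesgue density at least $\gamma$ in every translate of a cube, then $C$ depends only on $\gamma$ and the diameter of the cube. The estimate is explicit, extends to all $0<p<\infty$, and has an exponential rate of optimal order. Its dependence on the dimension improves Kovrijkine's theorem already for $k=0$. We also obtain the sharp $L^2$ Bernstein inequality for ordinary derivatives and a uniform observability cost for the Dunkl heat equation.
\end{abstract}

\section{Introduction}

Let $R\subset\R^d$ be a root system with positive subsystem $R_+$, and let $k\ge0$ be a multiplicity function. The Dunkl heat equation is
\begin{equation}\label{heat}
\partial_tu=\Delta_ku\quad\text{in }(0,\infty)\times\R^d,\qquad u(0,\cdot)\in L^2_k(\R^d),
\end{equation}
where $\Delta_k$ is the Dunkl Laplacian, $L^p_k=L^p(\mu_k)$, and
\[
\mathrm d\mu_k(x)=w(x)\dd x,\qquad w(x)=\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2k_\alpha}.
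\]
This paper concerns the dependence on $d$, $R$, and $k$ of the spectral and observability inequalities for \eqref{heat}.

\textit{Notation.} The letter $C$, without arguments, denotes a positive \emph{absolute} constant, which may change from line to line. We write $|x|$ for the Euclidean norm, $|x|_1=\sum_j|x_j|$, $|A|$ for Lebesgue measure, $\chi_A$ for a characteristic function, and $Q=(-1/2,1/2)^d$. For $0<p<\infty$, the space $PW^p_k(N)$ consists of those $f\in L^p_k$ that have an entire extension satisfying
\[
|f(z)|\le A(1+|z|)^Ae^{N|\im z|},\qquad z\in\C^d,
\]
for some $A>0$. Every $f\in L^2_k$ with $\supp\Fk f\subset\overline{B(0,N)}$ belongs to $PW^2_k(N)$. Finally, we put
\[
\Lambda=\max\{|\alpha|_1/|\alpha|:k_\alpha>0\},\qquad \Lambda=1\ \text{ if }k=0 .
\]
Every root system has a standard realization in which each root has at most eight nonzero coordinates. In that realization $\Lambda\le\sqrt8$.

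\begin{definition}
Let $0<\gamma\le1$ and $L>0$. A measurable set $E\subset\R^d$ is $(\gamma,L)$-thick if $|E\cap(x+LQ)|\ge\gamma L^d$ for all $x\in\R^d$.
\end{definition}

Using $\mu_k$ instead of Lebesgue measure gives the same class of thick sets \cite[Theorem~1.1]{ZWD}. More precisely, $\mu_k$-density $\gamma$ implies Lebesgue density $c(d,R,k)\gamma$ at the same scale; see the proof of \cite[Proposition~2.1]{ZD}. All our uniformity statements refer to the Lebesgue parameters, which depend on $E$ alone.

\emph{The spectral inequality} for $E$ states that
\begin{equation}\label{spec}
\|f\|_{L^2_k}^2\le e^{C_{\rm spec}(1+N)}\|f\|^2_{L^2_k(E)}\qquad\text{whenever }\supp\Fk f\subset\overline{B(0,N)}.
\end{equation}

\emph{The observability inequality} states that all solutions of \eqref{heat} satisfy
\begin{equation}\label{obs}
\|u(T)\|_{L^2_k}^2\le C_{\rm obs}\int_0^T\|u(t)\|^2_{L^2_k(E)}\dd t .
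\end{equation}

For $k=0$, the inequality $\|f\|_{L^p}\le K\|f\|_{L^p(E)}$ for band-limited functions and thick sets is due to Logvinenko and Sereda \cite{LS} and Kacnel'son \cite{Kac}. For $p\ge1$, Kovrijkine's theorem \cite[Theorem~3]{Kov} gives
\begin{equation}\label{kov}
K=(C^d/\gamma)^{C(d+dLN)} .
\end{equation}
It was applied to the heat equation in \cite{EV,WWZZ}. Ghobber and Jaming \cite{GJ} treated the Fourier--Bessel transform of a fixed order. Wei and Xu \cite[Theorem~1.2 and Section~2.2]{WX} recently obtained, for $p=2$, the constant $\exp(C(1+\gamma^{-2}LN)\log(2/\gamma))$ for all orders. Their setting corresponds to even functions and $d=1$.

For general root systems, Zhao, Wei, and Duan \cite[Theorems~1.3 and~1.4]{ZWD} proved that thickness, \eqref{spec}, and \eqref{obs} are equivalent, with $C_{\rm spec}=C_{\rm spec}(E,d,R,k)$. Zhao and Duan \cite{ZD} then allowed the spectral ball to have an arbitrary center. Both proofs discard a neighborhood of the reflecting hyperplanes, and their constants depend on $d$, $R$, and $k$.

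A main tool in \cite{ZWD} is a Bernstein inequality with constant $C'(d,R,k)(C(d,R,k)N)^n$. We first record its sharp form. Put $|\nabla^nf|^2=\sum_{j_1,\dots,j_n}|\partial_{j_1}\cdots\partial_{j_n}f|^2$.

\begin{theorem}\label{TB}
If $f\in L^2_k$ and $\supp\Fk f\subset\overline{B(0,N)}$, then $\|\nabla^nf\|_{L^2_k}\le N^n\|f\|_{L^2_k}$ for all $n\ge1$. The constant $N^n$ is best possible.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{TM}
Let $d$, $R$, and $k\ge0$ be arbitrary. Let $E$ be $(\gamma,L)$-thick, and put $s=\log(8/\gamma)$. For $0<p<\infty$, $N>0$, and $f\in PW^p_k(N)$, the inequality
\begin{equation}\label{main}
\|f\|_{L^p_k(\R^d)}\le K\|f\|_{L^p_k(E)}
\end{equation}
holds with each of the following constants, where $C$ is absolute:
\begin{enumerate}
\item[(i)] $K=\bigl(\gamma^{-1}s^{C\min\{d,s\}}\bigr)^{1/p}\,(8/\gamma)^{C\sqrt d\,LN}$;
\item[(ii)] $K=(8/\gamma)^{C(1/p+\sqrt{d\log(ed)}\,LN)}$;
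\item[(iii)] $K=(8/\gamma)^{C(1+\Lambda\sqrt d\,LN)}$, if $p=2$ and $\supp\Fk f\subset\overline{B(0,N)}$.
\end{enumerate}
\end{theorem}

By (i), the spectral inequality holds with
\[
C_{\rm spec}=Cs\,(\log s+\sqrt d\,L).
\]
This number depends only on $\gamma$ and on the diameter $\sqrt d\,L$ of the cube. For $k=0$ and fixed $\gamma$, the coefficient of $LN$ in $\log K$ drops from order $d^2$ in \eqref{kov} to order $\sqrt d$. For $d=1$, the theorem removes the factor $\gamma^{-2}$ from the bound of Wei and Xu.

The next result shows that the rate in (i) has the right order, both as $\gamma\to0$ and, for fixed $\gamma$, as $N\to\infty$. It also shows that uniformity in $k$ cannot be combined with the uniformity in the spectral center proved in \cite{ZD}.

\begin{theorem}\label{TS}
Fix $d,R,k,p$. Let $K_*(\gamma,L,N)$ be the least constant for which \eqref{main} holds for all $(\gamma,L)$-thick sets and all Schwartz functions with $\supp\Fk f\subset\overline{B(0,N)}$.
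\begin{enumerate}
\item[(i)] For each integer $0\le n<\sqrt d\,LN/\pi$, we have $\liminf_{\gamma\to0}\gamma^{n+1/p}K_*>0$.
\item[(ii)] For each $\gamma\le1/2$, we have $\liminf_{N\to\infty}N^{-1}\log K_*\ge\frac{\log2}{2\pi}\sqrt d\,L$.
\item[(iii)] In dimension one, for each $k\ge8$, there are a $(1/2,1)$-thick set $E$ and a nonzero $f\in L^2_k$ such that $\supp\Fk f$ lies in an interval of length $2$ and $\|f\|_{L^2_k(E)}\le Ck^{-1/3}\|f\|_{L^2_k}$.
\end{enumerate}
\end{theorem}

For the heat equation we obtain the following cost.

\begin{theorem}\label{TO}
If $E$ is $(\gamma,L)$-thick and $s=\log(8/\gamma)$, then \eqref{obs} holds for all $d$, $R$, $k\ge0$, and $T>0$ with
\[
C_{\rm obs}=\frac{s^{Cs}}{T}\exp\Bigl(\frac{Cs^2dL^2}{T}\Bigr).
\]
\end{theorem}

One would like the single bound $K=(8/\gamma)^{C(1/p+\sqrt d\,LN)}$ in all cases. Theorem~\ref{TM}(iii) gives it for $p=2$, every multiplicity, and every root system in its standard realization. For other $p$, or for arbitrarily rotated root systems, we do not know whether the logarithmic losses in (i) and (ii) are needed.

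The proof has three ingredients. First, $\log(|f|^pw)$ is plurisubharmonic on $\C^d$, and the weight does not change its exponential type. This extends the observation in \cite{ZWD} that integer multiplicities reduce to the Fourier case, and it eliminates $R$ and $k$. Second, a localization argument in the manner of Nazarov, Sodin, and Volberg \cite{NSV} reduces the problem to short segments. Third, a random walk finds points at which the Riesz mass is controlled on all these segments simultaneously. The last two steps replace the usual good and bad cubes, which lose dimensional constants.

Section~2 contains preliminaries, and Section~3 the local estimates. Theorem~\ref{TS} is proved in Section~4, Theorems~\ref{TB} and~\ref{TM} in Section~5, and Theorem~\ref{TO} in Section~6.

\section{Notation and Preliminaries}

\subsection{Dunkl theory}

Let $\sigma_\alpha$ be the reflection in $\alpha^\perp$. The Dunkl operators are
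\[
T_jf(x)=\partial_jf(x)+\sum_{\alpha\in R_+}k_\alpha\alpha_j\frac{f(x)-f(\sigma_\alpha x)}{\langle\alpha,x\rangle},
\]
and $\Delta_k=\sum_jT_j^2$. The transform $\Fk$ is unitary on $L^2_k$ and preserves the Schwartz space. It satisfies $\Fk(T_jf)=i\xi_j\Fk f$ and $\Fk(|x|^2f)=-\Delta_k\Fk f$. Its kernel obeys $|E_k(iz,\xi)|\le C(R)e^{|\xi||\im z|}$; see \cite{dJ1}. Hence, by the inversion formula, band-limited functions in $L^2_k$ belong to $PW^2_k(N)$.

For Schwartz functions, integration by parts gives the standard identity
\begin{equation}\label{energy}
\sum_j\|T_jf\|_{L^2_k}^2=\|\nabla f\|^2_{L^2_k}+\frac12\sum_{\alpha\in R_+}k_\alpha|\alpha|^2\int\frac{|f(x)-f(\sigma_\alpha x)|^2}{\langle\alpha,x\rangle^2}\dd\mu_k(x);
\end{equation}
see, for instance, \cite[Section~2.1]{ZD}. We also use de Jeu's Paley--Wiener theorem \cite[Theorem~4.10]{dJ2}.

\begin{lemma}\label{PW}
The map $\Fk^{-1}$ is a bijection from the smooth functions supported in $\overline{B(0,N)}$ onto the space $\mathcal H_N$ of entire functions satisfying $|f(z)|\le C(f,n)(1+|z|)^{-n}e^{N|\im z|}$ for every $n$.
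\end{lemma}

The space $\mathcal H_N$ does not depend on $k$. It is invariant under ordinary translations and ordinary derivatives.

\subsection{Plurisubharmonic functions}

For $\sigma>0$, let $\mathcal P(\sigma)$ be the class of continuous functions $F:\C^d\to[0,\infty)$ such that $\varphi=\log F$ is plurisubharmonic, $\int_{\R^d}F\dd x=1$, and
\[
F(z)\le A(1+|z|)^Ae^{\sigma|\im z|}\qquad\text{for some }A>0 .
\]
None of our estimates involves $A$. Extend $w$ to $\C^d$ by its defining formula, with $\langle\cdot,\cdot\rangle$ bilinear. Then $\log w$ is plurisubharmonic because $k\ge0$, and $w$ grows polynomially. Therefore
\begin{equation}\label{key}
f\in PW^p_k(N),\quad\|f\|_{L^p_k}=1\quad\Longrightarrow\quad |f|^pw\in\mathcal P(pN).
\end{equation}

A random vector $W$ in $\C^d$ is \emph{circular} if $\E|W|<\infty$ and $e^{i\theta}W$ has the law of $W$ for every real $\theta$. Sums of independent circular vectors are circular. Below, $\Gamma$ and $\Gamma'$ are standard Gaussian vectors in $\R^d$, $\mathsf t$ has the Cauchy density $1/(\pi(1+t^2))$, and $r=\sqrt{1+\mathsf t^2}$. The variables $\Gamma,\Gamma',\mathsf t$ are independent, and $\mathsf t$ is also independent of $W$.

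\begin{lemma}\label{LP}
Let $F\in\mathcal P(\sigma)$, let $W$ be circular, and let $x,y\in\R^d$ and $z\in\C^d$. Then
\begin{align}
\varphi(z)&\le\E\varphi(z+W),\label{P1}\\
\varphi(x+iy)&\le\sigma|y|+\E\varphi(x+\mathsf ty),\label{P2}\\
\E\varphi(x+W)&\le\sigma\E|\re W|+\E\varphi(x+r\re W).\label{P3}
\end{align}
Moreover, $F>0$ almost everywhere on $\R^d$.
\end{lemma}

\begin{proof}
The growth condition makes all positive parts integrable. Inequality \eqref{P1} follows from the sub-mean value property on circles.

The function $\zeta\mapsto\varphi(x+\zeta y)-\sigma|y|\im\zeta-A\log|\zeta+i|$ is subharmonic and bounded above in the upper half-plane. It is therefore at most the Poisson integral of its boundary values. Since $\log|\zeta+i|$ equals its own Poisson integral, evaluation at $\zeta=i$ gives \eqref{P2}.

Given $\mathsf t$, the vector $\re W+\mathsf t\im W=\re((1-i\mathsf t)W)$ has the law of $r\re W$. Also, $\im W$ has the law of $\re W$. Thus \eqref{P2} implies \eqref{P3}.

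Finally, choose $x$ with $F(x)>0$ and take $W=\Gamma+i\Gamma'$. By \eqref{P1} and \eqref{P3}, $\E\varphi(x+r\Gamma)>-\infty$. Since $r\Gamma$ has a positive density, the last assertion follows.
\end{proof}

\subsection{Auxiliary lemmas}

We use the localization lemma of Lov\'asz and Simonovits \cite{LoS}, as stated in \cite[Theorem~2.1]{KLS}.

\begin{lemma}\label{LL}
Let $g_1,g_2$ be lower semicontinuous integrable functions on $\R^d$ with positive integrals. Then there are $x_0,x_1\in\R^d$ and an affine function $l:[0,1]\to[0,\infty)$ such that
\[
\int_0^1l(t)^{d-1}g_j((1-t)x_0+tx_1)\dd t>0,\qquad j=1,2.
\]
\end{lemma}

The next lemma is a discrete Cameron--Martin formula. Our use of it is modeled on coupling by change of measure, which underlies dimension-free Harnack inequalities \cite{ATW}.

\begin{lemma}\label{LG}
Let $\Gamma_1,\dots,\Gamma_n$ be independent standard Gaussian vectors, and let $S$ be a random element independent of them. Let $h_j$ be a bounded $\R^d$-valued Borel function of $S,\Gamma_1,\dots,\Gamma_{j-1}$. If $\Phi\ge0$ is Borel and $I=\E\Phi(S,\Gamma_1,\dots,\Gamma_n)<\infty$, then
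\[
\E\log\Phi(S,\Gamma_1+h_1,\dots,\Gamma_n+h_n)\le\log I+\frac12\sum_j\E|h_j|^2,
\]
and the logarithm on the left has an integrable positive part.
\end{lemma}

\begin{proof}
Put $D=\exp(-\sum_j\langle h_j,\Gamma_j\rangle-\frac12\sum_j|h_j|^2)$. Translating the variables $\Gamma_n,\dots,\Gamma_1$ in turn gives $\E[D\,\Phi(S,\Gamma_1+h_1,\dots,\Gamma_n+h_n)]=I$. Now apply Jensen's inequality and use $\E\log D=-\frac12\sum_j\E|h_j|^2$.
\end{proof}

Let
\[
\tau(y)=(\chi_Q*\chi_Q)(y)=\prod_{j=1}^d(1-|y_j|)_+ .
\]
We also write $\tau$ for the corresponding probability measure. We need a circular vector whose real part contains an independent summand of law $\tau$ after any dilation by a factor at least one.

\begin{lemma}\label{LN}
There is a circular vector $\Omega$ in $\C^d$ with $\E|\Omega|\le C\sqrt d$ such that, for every $a\ge1$, the law of $a\re\Omega$ is $\tau*\nu_a$. Here $\nu_a$ is a probability density depending measurably on $a$.
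\end{lemma}

\begin{proof}
Fix a radial Schwartz probability density $\kappa$ on $\R^3$ whose Fourier transform is supported in the unit ball. Its one-dimensional marginal $g(t)=2\pi\int_{|t|}^\infty\kappa(\varrho)\varrho\dd\varrho$ is an even Schwartz function. It is nonincreasing on $[0,\infty)$, and its Fourier transform is supported in $[-1,1]$.

Put $g_a(t)=a^{-1}g(t/a)$. For $a\ge1$, Poisson summation gives $\sum_{n\in\Z}g_a(t+n)=1$. Hence
\[
\psi_a(t):=\sum_{n\ge0}g_a'(t-\tfrac12-n)=-\sum_{n\ge0}g_a'(t+\tfrac12+n).
\]
The first expression is nonnegative for $t\le0$, and the second for $t\ge0$. Telescoping gives $\int_{t-1/2}^{t+1/2}\psi_a=g_a(t)$. Thus $\psi_a$ is a probability density and $g_a=\chi_{(-1/2,1/2)}*\psi_a$.

Let $V\in\R^3$ have density $\kappa*\kappa$. Then $\omega=V_1+iV_2$ is circular and has finite variance. The variable $a\re\omega$ has density $g_a*g_a=(1-|\cdot|)_+*\psi_a*\psi_a$. Take independent copies of $\omega$ as the coordinates of $\Omega$, and let $\nu_a=(\psi_a*\psi_a)^{\otimes d}$.
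\end{proof}

\section{Local Estimates on Thick Sets}

In this section $E$ is $(\gamma,1)$-thick, $s=\log(8/\gamma)>2$, and $F\in\mathcal P(\sigma)$. Averaging the thickness condition gives
\begin{equation}\label{thick}
\tau(E-x)\ge\gamma,\qquad x\in\R^d .
\end{equation}
We work with $\tau$ because $\tau(y)e^{|y|^2/2}$ is log-concave. This forces the segments produced by localization to be short. Set
\[
\mathcal V=\{v\in[-4,4]^d:|v|\le6\sqrt s\},\qquad\ell=6\sqrt{\min\{d,s\}},
\]
so that $|v|\le\ell$ on $\mathcal V$. The following is a variant of the geometric lemma of \cite{NSV}, with control of the length.

\begin{lemma}\label{LSeg}
Let $A\subset\R^d$ be open, with $\tau(A)>\gamma/2$. Let $B$ be the set of $y\in\R^d$ such that
\[
|\{t\in[-\tfrac12,\tfrac12]:y+tv\in\overline A\}|<e^{-3s}\qquad\text{for every }v\in\mathcal V .
\]
Then $\tau(B)\le1/2$.
\end{lemma}

\begin{proof}
The measure on the left is upper semicontinuous in $(y,v)$, and $\mathcal V$ is compact. Hence $B$ is open. Taking $v=0$ shows that $A\cap B=\emptyset$.

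Suppose that $\tau(B)>1/2$. Apply Lemma~\ref{LL} to $(\chi_A-\gamma/2)\tau$ and $(\chi_B-1/2)\tau$. The resulting segment meets both $A$ and $B$, so it is not a point. Parametrize its line by arc length and normalize $l^{d-1}\tau$ on the segment. We obtain a probability density $q$ on the line such that $q(t)e^{t^2/2}$ is log-concave and
\[
\int_Aq>\gamma/2=4e^{-s},\qquad\int_Bq>1/2 .
\]

Let $q$ attain its maximum $q_0$ at $t_0$, and put $\varrho=\min\{\sqrt{2s},e^s/q_0\}$. Strong log-concavity gives $q(t_0\pm\varrho)\le q_0e^{-\varrho^2/2}$, and unimodality gives $q(t_0\pm\varrho)\le1/\varrho$. Hence $q(t_0\pm\varrho)\le e^{-s}q_0$. By log-concavity, $q(t+\varrho)\le e^{-s}q(t)$ for all $t\ge t_0$, and similarly on the left. Therefore
\[
\int_{|t-t_0|>\varrho}q\le e^{-s}.
\]

The segment $J=[t_0-\varrho,t_0+\varrho]\cap\supp q$ thus contains a point $y\in B$. Moreover, $J\cap A$ has length at least $3e^{-s}/q_0\ge3e^{-2s}\varrho$. Let $v$ be twice the difference of the endpoints of $J$. Since $J\subset[-1,1]^d$ and $|v|\le4\varrho\le6\sqrt s$, we have $v\in\mathcal V$. The segment $\{y+tv:|t|\le1/2\}$ contains $J$. So the set of $t\in[-\frac12,\frac12]$ with $y+tv\in A$ has measure at least $\frac34e^{-2s}>e^{-3s}$. This contradicts $y\in B$.
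\end{proof}

For $y\in\R^d$, define
\[
F^*(y)=\max\{F(y+\zeta v):v\in\mathcal V,\ \zeta\in\C,\ |\zeta|\le1\}\ge F(y).
\]
When $F(y)>0$, define also
\[
m(y,v)=\frac1{2\pi}\int_0^{2\pi}\varphi(y+e^{i\theta}v)\dd\theta-\varphi(y)\ge0,\qquad m(y)=\max_{v\in\mathcal V}m(y,v).
\]
The circular mean is upper semicontinuous in $(y,v)$. Hence the maximum is attained, and a maximizer can be chosen as a Borel function of $y$ \cite[Proposition~7.33]{BS}.

The next lemma is an estimate of Cartan type. It is important that the factor $s$ multiplies only $m(y)$.

\begin{lemma}\label{LC}
Let $F(y)>0$, $v\in\mathcal V$, and $c>0$. Suppose that $F(y+tv)\le c$ for all $t$ in a set $I\subset[-\frac12,\frac12]$ with $|I|\ge e^{-3s}$. Then
\[
\log\frac{F(y)}c\le2\log\frac{F^*(y)}{F(y)}+Cs\,m(y).
\]
\end{lemma}

\begin{proof}
The Riesz decomposition in the unit disk reads
\[
\varphi(y+\zeta v)=P(\zeta)-\int g(\zeta,a)\dd\nu(a),\qquad g(\zeta,a)=\log\Bigl|\frac{1-\bar a\zeta}{\zeta-a}\Bigr| .
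\]
Here $P$ is the Poisson integral of the boundary values, $\nu\ge0$, and $\int g(0,a)\dd\nu(a)=m(y,v)$.

Put $M=\log F^*(y)$. Then $P\le M$ and $P(0)\ge\varphi(y)$. Harnack's inequality gives $M-P(t)\le3(M-\varphi(y))$ for $|t|\le1/2$. Equivalently,
\[
P(t)\ge\varphi(y)-2(M-\varphi(y)).
\]

If $|a|\ge3/4$, Harnack's inequality in the disk of radius $3/4$ gives $g(t,a)\le5g(0,a)$ on $I$. If $|a|<3/4$, then $g(0,a)\ge\log(4/3)$ and
\[
\frac1{|I|}\int_Ig(t,a)\dd t\le\frac1{|I|}\int_I\log\frac2{|t-\re a|}\dd t\le\log\frac{4e}{|I|}\le Cs\,g(0,a).
\]
Averaging the Riesz decomposition over $I$ proves the lemma.
\end{proof}

Put
\[
\varepsilon=\int_EF\dd x,\qquad\rho(x)=\frac1\varepsilon\int_EF(y)\tau(y-x)\dd y .
\]
By Lemma~\ref{LP} and \eqref{thick}, $\varepsilon>0$ and $\rho$ is a positive probability density. We seek a lower bound for $\varepsilon$.

\begin{proposition}\label{PL}
Let $X$ be any random point of $\R^d$. Let $Y=X+U$, where $U$ has law $\tau$ and is independent of $X$. Then
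\[
\log\frac\gamma{3\varepsilon}\le C\,\E\log\frac{\rho(X)+F^*(Y)}{F(Y)}+Cs\,\E m(Y).
\]
\end{proposition}

\begin{proof}
Condition on $X=x$. Put $c=3\varepsilon\rho(x)/\gamma$ and $A=\{y:F(x+y)<c\}$. Markov's inequality gives $\tau((E-x)\setminus A)\le\gamma/3$. Hence $\tau(A)\ge2\gamma/3$ by \eqref{thick}.

We have $F(Y)>0$ almost surely. By Lemma~\ref{LSeg}, with probability at least $1/2$ the point $Y$ satisfies the hypothesis of Lemma~\ref{LC} for some $v\in\mathcal V$. On this event,
\[
\log\frac\gamma{3\varepsilon}=\log\frac{\rho(X)}{F(Y)}+\log\frac{F(Y)}c\le3\log\frac{\rho(X)+F^*(Y)}{F(Y)}+Cs\,m(Y).
\]
The right side is almost surely nonnegative, so the left side is at most twice its expectation.
\end{proof}

\section{Sharpness of the Logvinenko--Sereda Theorem}

\begin{proof}[Proof of Theorem~\ref{TS}]
Since $w$ is homogeneous, we may assume $L=1$.

\emph{Step 1. Reduction to trigonometric polynomials.}
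Choose $x_0$ with $w(x_0)=1$, and let $\gamma_k=\sum_{\alpha\in R_+}k_\alpha$. For any rapidly decreasing measurable function $h$, dominated convergence gives
\begin{equation}\label{transfer}
t^{-2\gamma_k}\int h(x-tx_0)\dd\mu_k(x)=\int h(x)\,w(x_0+x/t)\dd x\longrightarrow\int h\dd x\qquad(t\to\infty).
\end{equation}
Both $\mathcal H_N$ and the class of $(\gamma,1)$-thick sets are translation invariant. By Lemma~\ref{PW} and \eqref{transfer}, the unweighted inequality $\|g\|_{L^p}\le K_*\|g\|_{L^p(E)}$ holds for all $g\in\mathcal H_N$ and all such sets $E$.

Let $P$ be a trigonometric polynomial with frequencies in the open ball $B(0,N)$. Suppose that $P$ and $E$ have a common period lattice. Take $g(x)=P(x)g_0(\delta x)$ with $0\ne g_0\in\mathcal H_1$, and let $\delta\to0$. This gives
\begin{equation}\label{mean}
\operatorname{mean}(|P|^p)\le K_*^p\operatorname{mean}(|P|^p\chi_E).
\end{equation}

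\emph{Step 2. Proof of (i).}
We use the diagonal example indicated in \cite{Kov}. Choose $0<a<d$ with $\pi n\sqrt d/a<N$. Put $S(x)=x_1+\dots+x_d$ and
\[
P(x)=\sin^n(\pi S(x)/a),\qquad E=\{x:\operatorname{dist}(S(x),a\Z)<\delta\}.
\]
Under Lebesgue measure on $Q$, the function $S$ has a density that is continuous and positive on $(-d/2,d/2)$. Every real number lies within $a/2<d/2$ of $a\Z$. Hence $E$ is $(c\delta,1)$-thick for small $\delta$, with $c=c(d,a)>0$. Since $\operatorname{mean}(|P|^p\chi_E)=O(\delta^{np+1})$, assertion (i) follows from \eqref{mean}.

\emph{Step 3. Proof of (ii).}
Let $n$ be the largest integer less than $N/(\pi\sqrt d)$, and put
\[
P(x)=\prod_{j=1}^d\cos^n(\pi x_j),\qquad E=\{|P|\le2^{-nd/2}\}.
\]
For $x'=x+(\frac12,\dots,\frac12)$ we have $|P(x)P(x')|\le2^{-nd}$, so $x$ or $x'$ lies in $E$. As $E$ is $\Z^d$-periodic, it is $(1/2,1)$-thick. The mean of $|P|^p$ decays only polynomially in $n$. Thus \eqref{mean} gives $\log K_*\ge\frac12nd\log2-O(\log n)$, which proves (ii).

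\emph{Step 4. Proof of (iii).}
We concentrate $f$ at a turning point; compare the failure of estimates on shells of fixed width noted in \cite[Section~1.4]{WX}. Fix $0\ne h_0\in C_c^\infty(-1,1)$. Put $\eta=k^{2/3}$ and $h(\xi)=h_0(\xi-\eta)$, and define $f$ by $\Fk f=|\xi|^{-k}h$. In dimension one,
\[
\Delta_kg(\xi)=g''(\xi)+\frac{2k}\xi g'(\xi)-k\,\frac{g(\xi)-g(-\xi)}{\xi^2}.
\]
Consequently,
\[
|\xi|^k\Fk\bigl((x^2-\eta)f\bigr)(\xi)=-h''(\xi)+\frac{\eta(\eta^2-\xi^2)}{\xi^2}h(\xi)-\frac k{\xi^2}h(-\xi).
\]
Both coefficients are bounded by an absolute constant where $||\xi|-\eta|\le1$. Plancherel's identity gives $\|(x^2-\eta)f\|_{L^2_k}\le C\|f\|_{L^2_k}$. The set $E=\{x:||x|-k^{1/3}|\ge1/4\}$ is $(1/2,1)$-thick, and $|x^2-\eta|\ge k^{1/3}/4$ on it. This proves (iii).
\end{proof}

\section{Proof of the Logvinenko--Sereda Theorem}

We keep the notation of Section~3, put $b=\sigma\sqrt d$, and fix a parameter $\lambda\ge1$. We first estimate the maximal function.

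\begin{lemma}\label{LM}
We have $\log\int_{\R^d}F^*\dd y\le7\lambda b+\ell^2/(2\lambda^2)$.
\end{lemma}

\begin{proof}
Let $v\in\mathcal V$ and $|\zeta|\le1$. Apply \eqref{P1} with $W=\lambda(\Gamma+i\Gamma')$, and then \eqref{P2}. Given $\mathsf t$, the vector $\Gamma+\mathsf t\Gamma'$ has the law of $r\Gamma$. Hence
\[
\varphi(y+\zeta v)\le\sigma(\ell+\lambda\sqrt d)+\E\varphi\bigl(y+\lambda r(\Gamma+h)\bigr),\qquad h=\frac{\re\zeta+\mathsf t\im\zeta}{\lambda r}\,v .
\]
Since $|h|\le\ell/\lambda$, Lemma~\ref{LG} gives $F^*(y)\le e^{7\lambda b+\ell^2/(2\lambda^2)}\,\E F(y+\lambda r\Gamma)$. Now integrate in $y$.
\end{proof}

The trivial bound $m\le\log(F^*/F)$ would cost a term of order $s\ell^2/\lambda^2$ in Proposition~\ref{PL}. To do better, we construct a random walk along which $\varphi$ gains $m$ on average at each step, up to an error $C\lambda b$. The walk cannot concentrate much, so the total gain is bounded. It follows that $m$ is small at some step.

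Let $v:\R^d\to\mathcal V$ be a Borel map. Take independent random elements $Y_0$ and $(r_j,Z_j)$, $\theta_j$, $\Gamma_j$, $U_j$, $j\ge1$, with the following laws:
\begin{itemize}
\item $Y_0$ has density $F$;
\item $r_j$ has the law of $r$, and, given $r_j$, the vector $Z_j$ has the density $\nu_{r_j}$ of Lemma~\ref{LN};
\item $\theta_j$ is uniform on $[0,2\pi]$, $\Gamma_j$ is standard Gaussian, and $U_j$ has law $\tau$.
\end{itemize}
Define
\[
X_j=Y_{j-1}+r_j\cos\theta_j\,v(Y_{j-1})+\lambda r_j\Gamma_j+Z_j,\qquad Y_j=X_j+U_j .
\]
Each pair $(X_j,Y_j)$ is admissible in Proposition~\ref{PL}.

\begin{lemma}\label{LW}
For $n\ge1$ and nonnegative integrable Borel functions $g_1,g_2$ on $\R^d$,
\begin{multline}\label{walk}
\E\log\frac{g_1(X_n)+g_2(Y_n)}{F(Y_n)}+\sum_{j=0}^{n-1}\E\,m(Y_j,v(Y_j))\\
\le\log\int(g_1+g_2)\dd x+Cn\lambda b+\frac{\sup|v|^2}{4\lambda^2}(1+\log n).
\end{multline}
\end{lemma}

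\begin{proof}
\emph{Step 1. The walk does not concentrate.}
We absorb each displacement that depends on the position into the Gaussian steps that follow it. For $1\le j\le n$, put
\[
a_j=r_j\cos\theta_j\,v(Y_{j-1}),\qquad\Sigma_j=r_j^2+\dots+r_n^2,\qquad h_j=\frac{r_j}\lambda\sum_{l=1}^j\frac{a_l}{\Sigma_l}.
\]
Then $\sum_j\lambda r_jh_j=\sum_la_l$, and therefore
\begin{equation}\label{rep}
Y_n=Y_0+\sum_{j=1}^n\bigl(\lambda r_j(\Gamma_j+h_j)+Z_j+U_j\bigr),\qquad X_n=Y_n-U_n .
\end{equation}
Let $S$ consist of $Y_0$ and all the $r_j,Z_j,\theta_j,U_j$. The vector $h_j$ is a function of $S,\Gamma_1,\dots,\Gamma_{j-1}$. It is bounded by $n\ell$, because $r_jr_l\le\Sigma_l$ for $l\le j$.

Condition on $r_1,\dots,r_n$. The variable $\cos\theta_l$ has mean zero and is independent of $Y_{l-1},a_1,\dots,a_{l-1}$. So the $a_l$ are conditionally orthogonal, with second moments at most $\frac12r_l^2\sup|v|^2$. It follows that
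\[
\sum_{j=1}^n\E|h_j|^2\le\frac{\sup|v|^2}{2\lambda^2}\,\E\sum_{l\le j}\frac{r_j^2r_l^2}{\Sigma_l^2}
=\frac{\sup|v|^2}{2\lambda^2}\sum_{l=1}^n\E\frac{r_l^2}{\Sigma_l}
=\frac{\sup|v|^2}{2\lambda^2}\sum_{l=1}^n\frac1{n-l+1}.
\]
The last equality holds because $r_l,\dots,r_n$ are exchangeable.

Use \eqref{rep} to write $(g_1(X_n)+g_2(Y_n))/F(Y_0)$ as $\Phi(S,\Gamma_1+h_1,\dots,\Gamma_n+h_n)$. If the $h_j$ are deleted from \eqref{rep}, both points become $Y_0$ plus a vector independent of $Y_0$. Since $Y_0$ has density $F$, this gives $\E\Phi(S,\Gamma_1,\dots,\Gamma_n)=\int(g_1+g_2)$. Lemma~\ref{LG} now yields
\begin{equation}\label{upper}
\E\log\frac{g_1(X_n)+g_2(Y_n)}{F(Y_0)}\le\log\int(g_1+g_2)\dd x+\frac{\sup|v|^2}{4\lambda^2}(1+\log n).
\end{equation}

\emph{Step 2. The gain at each step.}
By Lemma~\ref{LN}, given $Y_j=y$, the point $Y_{j+1}$ has the law of $y+r\re W$, where
\[
W=e^{i\theta}v(y)+\lambda(\Gamma+i\Gamma')+\Omega .
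\]
Here $\theta$ is uniform and the three summands are independent. The vector $W$ is circular, and $\sigma\E|\re W|\le C\lambda b$. Apply \eqref{P3} to $W$, and then \eqref{P1} to the sum of its last two terms. For $F(y)>0$ we obtain
\[
\E[\varphi(Y_{j+1})\mid Y_j=y]\ge\E\varphi(y+e^{i\theta}v(y))-C\lambda b=\varphi(y)+m(y,v(y))-C\lambda b .
\]
Given $Y_0$, the positive part of $\varphi(Y_j)$ is integrable, since $F$ grows polynomially on $\R^d$. We may therefore iterate this inequality conditionally on $Y_0$. By Step~1 with $g_1=0$ and $g_2=F$, the variable $\log(F(Y_n)/F(Y_0))$ has an integrable positive part. Integrating in $Y_0$, we get
\begin{equation}\label{lower}
\E\log\frac{F(Y_n)}{F(Y_0)}\ge\sum_{j=0}^{n-1}\E\,m(Y_j,v(Y_j))-Cn\lambda b,
\end{equation}
with all terms finite. Subtracting \eqref{lower} from \eqref{upper} proves \eqref{walk}.
\end{proof}

\begin{proposition}\label{PG}
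Let $F\in\mathcal P(\sigma)$, let $E$ be $(\gamma,1)$-thick, and let $\lambda\ge1$. Then
\[
\int_{\R^d}F\dd x\le\frac C\gamma\exp\Bigl(C\lambda s\,\sigma\sqrt d+\frac{C\min\{d,s\}\log s}{\lambda^2}\Bigr)\int_EF\dd x .
\]
\end{proposition}

\begin{proof}
Put $M=1+\lambda sb+\lambda^{-2}\ell^2\log s$ and $n=\lceil s\rceil$. Choose a Borel map $v$ such that $m(y,v(y))=m(y)$ wherever $F(y)>0$.

Apply Lemma~\ref{LW} with $n+1$ steps, $g_1=0$, and $g_2=F$. The first term of \eqref{walk} vanishes, so $\sum_{j=1}^n\E m(Y_j)\le CM$. Hence there is $j\in\{1,\dots,n\}$ with
\[
s\,\E m(Y_j)\le CM .
\]
Next apply Lemma~\ref{LW} with $j$ steps, $g_1=\rho$, and $g_2=F^*$. Drop the nonnegative sum and use Lemma~\ref{LM}. This gives
\[
\E\log\frac{\rho(X_j)+F^*(Y_j)}{F(Y_j)}\le CM .
\]
By Proposition~\ref{PL}, $\log(\gamma/(3\varepsilon))\le CM$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TM}(i) and (ii)]
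Replace $f$ by $f(L\,\cdot)$, $E$ by $L^{-1}E$, and $N$ by $LN$. By homogeneity of $w$, this reduces the theorem to $L=1$. Normalize $\|f\|_{L^p_k}=1$. By \eqref{key}, Proposition~\ref{PG} applies to $F=|f|^pw$ with $\sigma=pN$.

The choice $\lambda=1$ gives (i). For (ii), take $\lambda=\sqrt{\log(ed)}$ and use
\[
\min\{d,s\}\log s\le s\log(ed).
\]
This inequality is clear for $s\le ed$. For $s>ed$ it holds because $(\log s)/s$ is decreasing there.
\end{proof}

For part (iii) we need the Bernstein inequality. The fact that ordinary derivatives preserve the Dunkl bandwidth was observed in \cite[Lemma~5.4]{ZWD}. We combine it with \eqref{energy}.

\begin{proof}[Proof of Theorem~\ref{TB}]
For $f\in\mathcal H_N$, Lemma~\ref{PW}, \eqref{energy}, and Plancherel's identity give
\[
\|\nabla f\|_{L^2_k}\le\bigl\||\xi|\Fk f\bigr\|_{L^2_k}\le N\|f\|_{L^2_k}.
\]
Every derivative of $f$ lies in $\mathcal H_N$. Applying this estimate to all derivatives of order $n-1$ and summing squares gives $\|\nabla^nf\|_{L^2_k}\le N\|\nabla^{n-1}f\|_{L^2_k}$. The inequality on $\mathcal H_N$ follows by induction.

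For general $f$, approximate $\Fk f$ in $L^2_k$ by functions in $C_c^\infty(B(0,N))$. The inverse transforms converge in $L^2_k$ and locally uniformly on $\C^d$, so Fatou's lemma applies.

By \eqref{transfer}, any constant valid for $\mu_k$ is also valid on $\mathcal H_N$ for Lebesgue measure. There $N^n$ is optimal by the classical Plancherel identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TM}(iii)]
Again let $L=1$, $\|f\|_{L^2_k}=1$, and $F=|f|^2w$, so that $b=2N\sqrt d$. For $F(y)>0$, split $m(y,v)=m_f+m_w$ according to $\varphi=\log|f|^2+\log w$.

\emph{Step 1. The contribution of $f$.}
Let $D(y)=\max\{|f(y+z)|:z\in\C^d,\ |z|\le\ell\}$. Clearly
\[
m_f\le\log\frac{D(y)^2w(y)}{F(y)} .
\]
Taylor's formula and the Cauchy--Schwarz inequality give $D\le\sum_{n\ge0}\ell^n|\nabla^nf|/n!$. By Theorem~\ref{TB}, $\int D^2w\dd y\le e^{2\ell N}\le e^{6b}$.

\emph{Step 2. The contribution of $w$.}
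For $v\in\mathcal V$ and $k_\alpha>0$ we have $|\langle\alpha,v\rangle|\le4\Lambda|\alpha|$. Jensen's formula gives
\[
m_w=\sum_{\alpha\in R_+}2k_\alpha\log^+\frac{|\langle\alpha,v\rangle|}{|\langle\alpha,y\rangle|}\le\sum_{\alpha\in R_+}2k_\alpha\log^+\frac{4\Lambda|\alpha|}{|\langle\alpha,y\rangle|}.
\]
Let $W=4\Lambda(\Gamma+i\Gamma')$. For each root, the event $|\langle\alpha,W\rangle|\ge4\Lambda|\alpha|$ has probability $e^{-1/2}>1/2$. Since $W$ is circular, Jensen's formula also gives
\[
\frac{m_w}2\le\sum_{\alpha\in R_+}2k_\alpha\,\E\log^+\frac{|\langle\alpha,W\rangle|}{|\langle\alpha,y\rangle|}=\E\log\frac{w(y+W)}{w(y)}\le\E\varphi(y+W)-\varphi(y).
\]
The last step uses the plurisubharmonicity of $\log|f|$. By \eqref{P3} and Jensen's inequality,
\[
\frac{m_w}2\le4\Lambda b+\log\frac{\E F(y+4\Lambda r\Gamma)}{F(y)}.
\]

\emph{Step 3. Conclusion.}
Put $H(y)=D(y)^2w(y)+\E F(y+4\Lambda r\Gamma)$. Steps~1 and~2 show that
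\[
m(y)\le8\Lambda b+3\log\frac{H(y)}{F(y)},\qquad\int H\dd y\le2e^{6b}.
\]
Use Lemma~\ref{LW} with $v\equiv0$ and $n=\lambda=1$. The choice $(g_1,g_2)=(0,H)$ gives $\E m(Y_1)\le C(1+\Lambda b)$. The choice $(g_1,g_2)=(\rho,F^*)$, together with Lemma~\ref{LM}, gives
\[
\E\log\frac{\rho(X_1)+F^*(Y_1)}{F(Y_1)}\le C(b+s).
\]
Proposition~\ref{PL} now yields $\log(\gamma/(3\varepsilon))\le Cs(1+\Lambda b)$, which proves (iii).
\end{proof}

\section{Proof of Theorem~\ref{TO}}

By Theorem~\ref{TM}(i), every $f\in L^2_k$ with $\supp\Fk f\subset\overline{B(0,N)}$ satisfies
\[
\|f\|\le K_0e^{\beta N}\|f\|_E,\qquad K_0=s^{Cs},\quad\beta=Cs\sqrt d\,L .
\]
Here $\|\cdot\|$ and $\|\cdot\|_E$ are the norms of $L^2_k(\R^d)$ and $L^2_k(E)$. We apply Miller's telescoping argument \cite{Mi} and keep track of the constants.

Let $t_j=2^{-j}T$ and $N_j=2^jN_0$, where
\[
N_0=\frac{16\beta}T+2\sqrt{\frac{\log(16K_0^2)}T}.
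\]
The interval $[t_{j+1},t_j]$ has length $t_{j+1}$. For $t$ in its second half, the part of $u(t)$ with spectrum outside $B(0,N_j)$ has norm at most $e^{-N_j^2t_{j+1}/2}\|u(t_{j+1})\|$. Applying the spectral inequality to the remaining part, we get
\[
\|u(t_j)\|\le\|u(t)\|\le K_0e^{\beta N_j}\bigl(\|u(t)\|_E+2e^{-N_j^2t_{j+1}/2}\|u(t_{j+1})\|\bigr).
\]
Square this inequality and average over such $t$. With $q_j=t_{j+1}e^{-2\beta N_j}/(4K_0^2)$, the result is
\[
q_j\|u(t_j)\|^2\le\int_{t_{j+1}}^{t_j}\|u(t)\|_E^2\dd t+2t_{j+1}e^{-N_j^2t_{j+1}}\|u(t_{j+1})\|^2 .
\]
The last coefficient is at most $q_{j+1}$, because our choice of $N_0$ ensures that
\[
2^j\bigl(N_0^2T/2-4\beta N_0\bigr)\ge\log(16K_0^2).
\]
Since $q_j\|u(t_j)\|^2\to0$, summation over $j\ge0$ gives \eqref{obs} with constant $1/q_0$. Finally, $2\beta N_0\le36\beta^2/T+\log(16K_0^2)$, so
\[
\frac1{q_0}\le\frac{128K_0^4}T\exp\Bigl(\frac{36\beta^2}T\Bigr).
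\]
This proves Theorem~\ref{TO}.\qed

\end{document}
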